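\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\sub}[1]{\par\vskip0.5cm{\bf #1}\ }
\newcommand{\rem}[1]{\par\vskip0.4cm{\large #1}\ }

\begin{document}
\title{Packing Random Boxes in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The largest disjoint subfamily of $n$ random axis-parallel boxes in the $d$-dimensional cube is shown to have size asymptotic to $c_d\sqrt n$. This settles a problem of Coffman, Lueker, Spencer and Winkler. We also determine $c_d$, which grows like $2^d$, up to a factor of order $d^{1/4}$. The proof tracks a single number, the measure of the boxes still compatible with a partial packing, and rests on a sharp inequality for intersecting pairs. Two consequences are that sequential selection loses only a factor independent of $d$, and that the critical probability for dyadic tilings is positive in every dimension.

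\section{Introduction}

In 2001 Coffman, Lueker, Spencer and Winkler \cite{CLSW} found the order of the largest packing in a sample of random rectangles. They left open the same question in three and more dimensions.

A {\it random interval} is the interval between two independent uniform points of $[0,1]$. A {\it random box} is a product of $d$ independent random intervals. Let $B_1,B_2,\ldots$ be independent random boxes. Call a family of pairwise disjoint boxes a {\it packing}, and let $C_n$ be the size of the largest packing among $B_1,\ldots,B_n$.

For $d=1$, Justicz, Scheinerman and Winkler \cite{JSW} proved that $C_n/\sqrt n\to2/\sqrt\pi$ in probability. For $d=2$ it is shown in \cite{CLSW} that $\E C_n$ has order $\sqrt n$. For fixed $d\geq3$ the bounds of that paper are
\begin{equation}\label{old}
{\rm const}\cdot n^{1/2}\ \leq\ \E C_n\ \leq\ {\rm const}\cdot(n\log^{d-1}n)^{1/2},
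\end{equation}
and we know of no later improvement. The logarithms appear when one counts boxes by volume. Half of the members of a packing of size $k$ have volume at most $2/k$, and a box of that volume comes in about $\log^{d-1}k$ essentially different shapes. The question is whether a packing can profit from mixing the shapes.

The same difficulty arises for tilings of the cube by dyadic boxes of equal volume. A tiling of the square always splits into tilings of two halves \cite{JRS}, which makes recursive counting possible \cite{LSV}. In dimension three there need be no such split. Angel, Holroyd, Kozma, W\"astlund and Winkler \cite{AHKWW} studied the critical probability $p_c(d)$ for the existence of a tiling when each tile is available with probability $p$. They proved $p_c(2)\geq0.785$ and $p_c(3)\geq1/8$, and left open whether $p_c(d)>0$ for $d\geq4$.

We obtain the following results for every $d\geq1$.

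\begin{itemize}
\item[(P):] {\it Packing.} There is a constant $c_d$ such that almost surely
\begin{equation}\label{main}
\frac{C_n}{\sqrt n}\to c_d\,,\qquad{\rm where}\qquad
\frac{2^d}{17\,d^{1/4}}\leq c_d\leq3.52\cdot2^d .
\end{equation}
Moreover, $\E C_n\leq3.52\cdot2^d\sqrt n$ for all $n$.

\item[(S):] {\it Sequential selection.} Suppose each box must be accepted or rejected at the moment it is seen. The largest expected size $V_n$ of a packing so selected satisfies $\limsup_n\E C_n/V_n\leq5.6$.

\item[(T):] {\it Tilings.} The number of dyadic tilings is at most exponential in the number of tiles, and $p_c(d)>0$.
\end{itemize}

The approach shares its use of affine scaling with the box-area process, which Gnedin \cite{Gn} introduced for best-choice problems on the planar Poisson process. There the region that can still contain records is a rectangle, and by affine self-similarity only its area matters. The area evolves by skipping to the next atom and then breaking off a part. Record counts therefore satisfy a recursion in one variable.

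In the packing problem the boxes compatible with a partial packing form a complicated set, with no exact self-similarity. Our main point is that a one-dimensional description survives as an inequality:
\begin{quote}
in any family of boxes of probability $y$, whatever their shapes, an average member meets a subfamily of probability at least $4^{-d}y^2$.
\end{quote}
Thus a large part can always be broken off, provided we scan the boxes in a suitable order. Scanning them by the number of their neighbours is the device of Kleitman and Winston \cite{KW}.

Section 2 proves the inequality and shows that it is nearly attained. Section 3 derives the one-variable recursion and the upper bound. In Section 4 we construct a selection policy and establish the limit, completing the proofs of (P) and (S). Section 5 treats the tilings.

\section{Volumes, intersections and a reverse inequality}

{\bf 2.1 Notation and scaling.} Intervals and boxes are open, and all sets and functions are Borel. The law of a random interval $I=(a,b)$ is $\lambda=2\dd a\dd b$ on $\{0\leq a<b\leq1\}$. The law of a random box is $\mu=\lambda^d$. We write $B\sim B'$ when $B\cap B'\neq\emptyset$.

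For a family $A$ of boxes and a box $B$ put
$$
\deg_A(B)=\mu\{B'\in A:\ B'\sim B\},\qquad W(A)=\int_A\deg_A\dd\mu .
$$
So $W(A)$ is the probability that two random boxes belong to $A$ and intersect.

The model has the following {\it self-similarity}. Let $R$ be a box of volume $v$. The coordinatewise affine map of $R$ onto the unit cube preserves intersections, and it carries the restriction of $\mu$ to the sub-boxes of $R$ into $v^2\mu$. The shape of $R$ plays no role.

In particular, cut the cube into $m$ equal slabs and place an affine copy of $A$ in each. The resulting family $A^{(m)}$ satisfies
\begin{equation}\label{copies}
\mu(A^{(m)})=\frac{\mu(A)}m\,,\qquad W(A^{(m)})=\frac{W(A)}{m^3}\,.
\end{equation}
The ratio $\mu(A)^3/W(A)$ is unchanged by this operation, and we define
$$
K_d=\sup_{A:\ \mu(A)>0}\ \frac{\mu(A)^3}{W(A)}\,.
$$
Taking all boxes for $A$ shows that $K_d\geq1$. We will see that $K_d$ is finite and that it determines $c_d$ up to an absolute constant factor.

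\sub{2.2 Intervals.} For a bounded function $f\geq0$ on intervals and $x\in[0,1]$ define
$$
Pf(x)=\int_{\{I:\,x\in I\}}f\dd\lambda\,,\qquad
Qf(x)=\int_x^1f(x,b)\dd b+\int_0^xf(a,x)\dd a\,.
$$
The first function counts intervals covering $x$, and the second counts intervals with an endpoint at $x$. By Fubini's theorem, for bounded $\alpha,\beta$ on $[0,1]$,
\begin{equation}\label{dual}
\int_0^1(\alpha\,Pf+\beta\,Qf)\dd x=
\int f(a,b)\left(\int_a^b\alpha(x)\dd x+\frac{\beta(a)+\beta(b)}2\right)\dd\lambda\,.
\end{equation}

Consider two intervals with four distinct endpoints. If they meet, exactly two of the endpoints lie inside the other interval. If they do not meet, none does. By (\ref{dual}), the integral $\int Pf\cdot Qg\dd x$ weights a pair $(I,J)$ by $f(I)g(J)$ times half the number of endpoints of $J$ inside $I$. Hence
\begin{equation}\label{pairs}
\iint_{I\sim J}f(I)g(J)\dd\lambda\dd\lambda=\int_0^1(Pf\cdot Qg+Qf\cdot Pg)\dd x\,.
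\end{equation}

\begin{lemma}\label{one}
For every bounded $f\geq0$,
$$
\int f^{2/3}\dd\lambda\leq2\int_0^1(Pf\cdot Qf)^{1/3}\dd x\,.
$$
\end{lemma}

{\it Proof.} Let $\alpha,\beta$ be positive functions, bounded away from $0$ and $\infty$. Put
$$
r=r(a,b)=\int_a^b\alpha(x)\dd x\,,\qquad w(a,b)=r+\frac{\beta(a)+\beta(b)}2\,.
$$
We first show that
\begin{equation}\label{schur}
\int w^{-2}\dd\lambda\leq2\int_0^1\frac{\dd x}{\alpha(x)\beta(x)}\,.
\end{equation}
Two applications of the inequality between the arithmetic and geometric means give
$$
\frac2{w^2}\leq\frac2{(r+\beta(a))(r+\beta(b))}\leq
\frac{\alpha(b)}{\alpha(a)\,(r+\beta(a))^2}+\frac{\alpha(a)}{\alpha(b)\,(r+\beta(b))^2}\,.
$$
Integrate the first term on the right over $b\in(a,1)$. Since $\partial r/\partial b=\alpha(b)$ almost everywhere, the result is at most
$$
\frac1{\alpha(a)}\int_0^\infty\frac{\dd r}{(r+\beta(a))^2}=\frac1{\alpha(a)\beta(a)}\,.
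$$
In the same way the integral of the second term over $a\in(0,b)$ is at most $1/(\alpha(b)\beta(b))$. Integrating over the remaining variables yields (\ref{schur}).

Now fix $\varepsilon>0$ and choose
$$
\gamma=\big((Pf+\varepsilon)(Qf+\varepsilon)\big)^{1/3},\qquad
\alpha=\frac\gamma{Pf+\varepsilon}\,,\qquad\beta=\frac\gamma{Qf+\varepsilon}\,.
$$
Then $\alpha Pf\leq\gamma$, $\beta Qf\leq\gamma$ and $1/(\alpha\beta)=\gamma$. By (\ref{dual}) and (\ref{schur}), both $\int fw\dd\lambda$ and $\int w^{-2}\dd\lambda$ are at most $2\int\gamma\dd x$. H\"older's inequality gives
$$
\int f^{2/3}\dd\lambda\leq\left(\int fw\dd\lambda\right)^{2/3}\left(\int w^{-2}\dd\lambda\right)^{1/3}\leq2\int_0^1\gamma\dd x\,.
$$
Let $\varepsilon\to0$. $\Box$

\sub{2.3 Boxes.} The same power $2/3$ of $f$ appears, in effect, on both sides of Lemma \ref{one}. This allows us to apply the lemma to one coordinate at a time.

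\begin{theorem}\label{rev}
For every bounded function $f\geq0$ on $d$-dimensional boxes,
\begin{equation}\label{ineq}
\iint_{B\sim B'}f(B)f(B')\dd\mu\dd\mu\ \geq\ 4^{-d}\left(\int f^{2/3}\dd\mu\right)^3 .
\end{equation}
In particular $K_d\leq4^d$.
\end{theorem}

{\it Proof.} We use induction on $d$. For $d=0$ there is a single box, which meets itself, and both sides equal $f^2$.

For $d\geq1$ write a box as $I\times D$, where $D$ has dimension $d-1$ and law $\mu'=\lambda^{d-1}$. Set $f_D(I)=f(I\times D)$, and introduce the bounded function
$$
h(x,D)=\big(Pf_D(x)\,Qf_D(x)\big)^{1/2}.
$$
For any $D,D'$, identity (\ref{pairs}) and the inequality of the means give
$$
\iint_{I\sim I'}f_D(I)f_{D'}(I')\dd\lambda\dd\lambda\geq2\int_0^1h(x,D)\,h(x,D')\dd x\,.
$$
Integrate this over the pairs $D\sim D'$. Then apply, in turn, the induction hypothesis to $h(x,\cdot)$, Jensen's inequality in $x$, and Lemma \ref{one} to each $f_D$. The left side of (\ref{ineq}) is thus at least
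\begin{align*}
2\int_0^1\dd x\iint_{D\sim D'}h(x,D)h(x,D')\dd\mu'\dd\mu'
&\geq\frac2{4^{d-1}}\int_0^1\left(\int h^{2/3}\dd\mu'\right)^3\dd x\\
&\geq\frac2{4^{d-1}}\left(\int\!\!\int_0^1h^{2/3}\dd x\dd\mu'\right)^3\\
&\geq\frac2{4^{d-1}}\left(\frac12\int f^{2/3}\dd\mu\right)^3 .
\end{align*}
This is (\ref{ineq}). Taking for $f$ the indicator of $A$ gives $W(A)\geq4^{-d}\mu(A)^3$. $\Box$

\rem{Remark.} The constant in (\ref{ineq}) cannot be improved. For $d=1$ and $f(a,b)=(1+(b-a)/\theta)^{-3}$ we have $\int f^{2/3}\dd\lambda\sim2\theta$ as $\theta\to0$, while the left side is at most $2\theta^3$. Products of such functions serve in higher dimensions.

Inequality (\ref{ineq}) is related to Carlson's inequality \cite{Car} and to the reversed Hardy--Littlewood--Sobolev inequality \cite{DZ}. The proof of (\ref{schur}) is a form of Schur's test.

\sub{2.4 Nearly extremal families.} A level set of the product function in the last remark loses only a factor of order $\sqrt d$.

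\begin{theorem}\label{K}
For all $d\geq1$,
$$
\frac{4^d}{111\sqrt d}\leq K_d\leq4^d .
$$
\end{theorem}

{\it Proof.} Only the lower bound remains to be shown. Let
$$
S=\Big\{\ell\in(0,\infty)^d:\ \sum_i\log(1+\ell_i)\leq d\Big\},
$$
and let $|S|$ be its Lebesgue measure. Let $A_\theta$ consist of the boxes whose vector of side lengths lies in $\theta S$.

In terms of the centre and the side lengths, $\mu$ has density $2^d$. Since $S$ is bounded, $\mu(A_\theta)\sim2^d\theta^d|S|$ as $\theta\to0$. If $B$ has sides $\theta\ell$, the centres of the boxes with sides $\theta\ell'$ that meet $B$ fill a volume of at most $\theta^d\prod_i(\ell_i+\ell_i')$. Hence $W(A_\theta)\leq4^d\theta^{3d}M$, where
$$
M=\iint_{S\times S}\prod_i(\ell_i+\ell_i')\dd\ell\dd\ell'=\sum_{U\subset\{1,\ldots,d\}}m_U\,m_{U^c}\,,
\qquad m_U=\int_S\prod_{i\in U}\ell_i\dd\ell\,.
$$
It follows that
\begin{equation}\label{KS}
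K_d\geq2^d|S|^3/M .
\end{equation}

To estimate the integrals substitute $u_i=\log(1+\ell_i)$. We have $(1-s/d)^{d-1}\geq e^{-s}$ for $0\leq s\leq1$, and $d!\leq e\sqrt d\,(d/e)^d$. Therefore
$$
|S|=\int_0^d\frac{e^uu^{d-1}}{(d-1)!}\dd u\geq\frac{d^de^d}{d!}\int_0^1e^{-2s}\dd s
\geq\frac{1-e^{-2}}{2e}\,\frac{e^{2d}}{\sqrt d}\geq0.159\,\frac{e^{2d}}{\sqrt d}\,.
$$

Let $E_i,E_i'$ be independent standard exponential variables. The densities of $E_i/2$ and $E_i/2+E_i'$ are $2e^{-2u}$ and $2(e^{-u}-e^{-2u})$. The same substitution therefore gives
$$
m_U=2^{-d}\,\E\big[e^{3Z}1_{\{Z\leq d\}}\big],\qquad
Z=\frac{E_1+\ldots+E_d}2+\sum_{i\in U}E_i'\,.
$$
The density of $E_1+\ldots+E_d$ is at most $1/\sqrt d$. This is clear for $d=1$, and for $d\geq2$ Stirling's formula bounds its value at the mode by $(2\pi(d-1))^{-1/2}$. Thus the density of $Z$ is at most $2/\sqrt d$, and
$$
m_U\leq2^{-d}\,\frac{2e^{3d}}{3\sqrt d}\,,\qquad M\leq2^{-d}\,\frac{4e^{6d}}{9d}\,.
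$$
Insert these estimates in (\ref{KS}) and note that $0.159^3\cdot9/4>1/111$. $\Box$

\section{The probability of a packing}

{\bf 3.1 A recursion in one variable.} Let $p_k(A)$ be the probability that $B_1,\ldots,B_k$ all belong to $A$ and are pairwise disjoint, with $p_0(A)=1$. When $A$ is the family of all boxes we write $p_k$. We will bound $p_k(A)$ in terms of $y=\mu(A)$ alone.

Imagine scanning $A$, always passing next to a box of nearly average or larger degree in the part not yet scanned. When the scan finds a member of the packing, all boxes meeting that member can be discarded. The remaining measure thus decreases continuously between members. At each member it drops from $y$ to about $y-y^2/K_d$ or less. This is the counterpart of the skipping and breaking in \cite{Gn}.

Fix $L>K_d$. For $0<y\leq1$ define
$$
\varphi(y)=\frac{Ly}{L+y}\,,\qquad g_k(y)=\prod_{j=0}^{k-1}\left(\frac1y+\frac j{2L}\right)^{-1},\qquad g_0=1 .
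$$
Note that $y-y^2/L\leq\varphi(y)$ and that $g_k$ is nondecreasing. The next lemma says that the $g_k$ form a supersolution of the recursion which the scan suggests.

\begin{lemma}\label{super}
For $k\geq1$ and $0<y\leq1$ we have $g_k'(y)\geq k\,g_{k-1}(\varphi(y))$.
\end{lemma}

{\it Proof.} Put $z=1/y$ and $h=1/(2L)$, so that $1/\varphi(y)=z+2h$. Then
$$
g_{k-1}(\varphi(y))=\prod_{j=2}^k\frac1{z+jh}=g_k(y)\,\frac{z(z+h)}{z+kh}\,.
$$
By convexity,
$$
g_k'(y)=z^2g_k(y)\sum_{j=0}^{k-1}\frac1{z+jh}\geq g_k(y)\,\frac{kz^2}{z+(k-1)h/2}\,.
$$
It remains to observe that
$$
z(z+kh)-(z+h)\big(z+(k-1)h/2\big)=(k-1)h(z-h)/2,
$$
which is nonnegative because $z\geq1>h$. $\Box$

\begin{theorem}\label{prob}
The probability that $k$ random boxes are pairwise disjoint satisfies
\begin{equation}\label{pk}
p_k\leq\prod_{j=0}^{k-1}\frac{2K_d}{2K_d+j}\leq\frac{(2K_d)^k}{k!}\,.
\end{equation}
\end{theorem}

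{\it Proof.} We show by induction on $k$ that $\mu(A)\leq y$ implies $p_k(A)\leq g_k(y)$, for $0<y\leq1$. The case $k=0$ is trivial. For $k\geq1$ null families contribute nothing and $g_k$ is monotone, so we may assume $\mu(A)=y$.

Let $H=\{B\in A:\ \deg_A(B)\geq y^2/L\}$. Degrees do not exceed $y$, so
$$
y^3/K_d\leq W(A)\leq y\,\mu(H)+y^3/L .
$$
Thus $\mu(H)\geq\eta y^2$, where $\eta=1/K_d-1/L>0$. Since $\mu$ has no atoms, for any $0<\delta\leq\eta y^2$ we can choose $G\subset H$ with $\mu(G)=\delta$.

A packing of size $k$ from $A$ either avoids $G$ or has some member $B$ in $G$. In the second case the other $k-1$ members form a packing in the family $\{B'\in A:\ B'\cap B=\emptyset\}$. This family has measure at most $y-y^2/L\leq\varphi(y)$. There are $k$ choices for the index of $B$. The induction hypothesis and Lemma \ref{super} now give
\begin{equation}\label{step}
p_k(A)\leq p_k(A\setminus G)+k\delta\,g_{k-1}(\varphi(y))\leq p_k(A\setminus G)+\delta\,g_k'(y).
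\end{equation}

Fix $0<\varepsilon<y$ and take $N$ so large that $\delta=(y-\varepsilon)/N\leq\eta\varepsilon^2$. We can apply (\ref{step}) $N$ times, each time to the family left by the previous step. The last family has measure $\varepsilon$, whence
$$
p_k(A)\leq\varepsilon^k+\delta\sum_{i=0}^{N-1}g_k'(y-i\delta).
$$
As $N\to\infty$ the right side tends to $\varepsilon^k+g_k(y)-g_k(\varepsilon)$. Letting $\varepsilon\to0$ completes the induction.

Taking $y=1$ and letting $L\downarrow K_d$ gives the first inequality in (\ref{pk}). The second holds because $2K_d+j\geq j+1$. $\Box$

\rem{History and Remarks.} The proof is a continuous version of the Kleitman--Winston method of counting independent sets \cite{KW}. The survey \cite{Sam} explains how that method is combined with lower bounds on the number of edges in every large vertex set. Here Theorem \ref{rev} supplies such a bound at all scales, so that no logarithm is lost.

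For $d=1$ exactly one of the $(2k-1)!!$ pairings of $2k$ endpoints gives disjoint intervals. Hence $p_k\geq1/(2k-1)!!$ in every dimension, and (\ref{pk}) shows that $p_k^{1/k}$ has exact order $1/k$.

\sub{3.2 The upper bound.} Every subfamily of a packing is a packing. Give a packing of size $k$ the weight $4^k$. The subfamilies of a largest packing then have total weight $5^{C_n}$. By Theorem \ref{prob},
$$
\E\,5^{C_n}\leq\sum_{k\geq0}\binom nk4^kp_k\leq\sum_{k\geq0}\frac{(8K_dn)^k}{(k!)^2}
\leq\Bigg(\sum_{k\geq0}\frac{(8K_dn)^{k/2}}{k!}\Bigg)^2=e^{4\sqrt{2K_dn}}.
$$
Jensen's inequality yields, for all $n$,
\begin{equation}\label{upper}
\E C_n\leq\kappa\sqrt{K_d\,n}\,,\qquad\kappa=\frac{4\sqrt2}{\log5}=3.514\ldots
\end{equation}
Since $K_d\leq4^d$, this removes the logarithms from (\ref{old}).

\section{Sequential selection and the limit}

{\bf 4.1 A policy.} A {\it policy} inspects $B_1,\ldots,B_n$ in this order. It irrevocably accepts or rejects each box on the basis of the boxes seen so far, and the accepted boxes must be disjoint. Let $V_n$ be the supremum over policies of the expected number accepted. Clearly $V_n\leq\E C_n$.

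The policy below is the random-order rule behind the Caro--Wei bound for independent sets (see \cite{AS}). We apply it to a family rescaled to fit $n$.

\begin{lemma}\label{online}
$\displaystyle\liminf_{n\to\infty}V_n/\sqrt n\geq(1-e^{-1})\sqrt{K_d}\,.$
\end{lemma}

{\it Proof.} Fix $A$ with $\mu(A)>0$. Then $W(A)>0$ by Theorem \ref{rev}. Let
$$
m=\left\lceil\sqrt{nW(A)/\mu(A)}\,\right\rceil,\qquad A'=A^{(m)}.
$$
By (\ref{copies}) the mean degree in $A'$ is
$$
\rho=\frac{W(A')}{\mu(A')}=\frac{W(A)}{m^2\mu(A)}\,,
$$
so $n\rho\to1$.

Accept $B_j$ if it belongs to $A'$ and meets no earlier box belonging to $A'$. The accepted boxes are disjoint. By Jensen's inequality, $B_j$ is accepted with probability
$$
\int_{A'}(1-\deg_{A'})^{j-1}\dd\mu\geq\mu(A')(1-\rho)^{j-1}.
$$
Summing over $j\leq n$ gives
$$
V_n\geq\frac{\mu(A')}\rho\,(1-e^{-n\rho})=\frac{m\,\mu(A)^2}{W(A)}\,(1-e^{-n\rho})
\sim(1-e^{-1})\sqrt{\frac{n\,\mu(A)^3}{W(A)}}\,.
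$$
Take the supremum over $A$. $\Box$

\sub{4.2 The limit.} With (\ref{upper}) in hand, convergence follows from self-similarity by a standard superadditivity argument.

\begin{theorem}\label{limit}
For every $d\geq1$ the ratio $C_n/\sqrt n$ converges, almost surely and in mean square, to a constant $c_d$, and
\begin{equation}\label{chain}
\frac{2^d}{17\,d^{1/4}}\leq(1-e^{-1})\sqrt{K_d}\leq\liminf_{n\to\infty}\frac{V_n}{\sqrt n}
\leq c_d\leq\kappa\sqrt{K_d}\leq3.52\cdot2^d .
\end{equation}
In particular $c_d^{1/d}\to2$ as $d\to\infty$, and $\limsup_n\E C_n/V_n\leq5.6$ for every $d$.
\end{theorem}

{\it Proof.} Let $F(s)$ be the expected size of the largest packing in a Poisson process of boxes with intensity $s^2\mu$. Thus $F(s)=\E C_\nu$, where $\nu$ is Poisson with mean $s^2$ and independent of the boxes. By (\ref{upper}) and Jensen's inequality, $F(s)\leq\kappa\sqrt{K_d}\,s$.

For $\sigma\leq s$ the cube contains $\lfloor s/\sigma\rfloor$ disjoint slabs of volume $\sigma/s$. By self-similarity, the boxes inside each slab form an affine copy of the Poisson process with intensity $\sigma^2\mu$. Hence $F(s)\geq\lfloor s/\sigma\rfloor F(\sigma)$. It follows that
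$$
\lim_{s\to\infty}\frac{F(s)}s=\sup_{\sigma>0}\frac{F(\sigma)}\sigma=:c_d\leq\kappa\sqrt{K_d}\,.
$$

For $m\leq n$, a uniformly chosen set of $m$ out of $n$ boxes retains on average the fraction $m/n$ of a largest packing. Thus $\E C_n/n$ is nonincreasing, while $\E C_n$ is nondecreasing. Consequently
$$
|\E C_m-\E C_n|\leq|m-n|\,\E C_n/n\qquad\mbox{for all }m\geq0,\ n\geq1.
$$
Averaging over a Poisson value of $m$ with mean $n$ gives
$$
|F(\sqrt n)-\E C_n|\leq\E C_n/\sqrt n\leq\kappa\sqrt{K_d}\,.
$$
Therefore $\E C_n/\sqrt n\to c_d$.

Next we bound the variance, using the argument for self-bounding functions in \cite[Chapter 3]{BLM}. Let $C_{n,i}$ be the size of the largest packing among $B_1,\ldots,B_n$ with $B_i$ deleted. The Efron--Stein inequality states that
$$
{\rm Var}\,C_n\leq\sum_{i=1}^n\E(C_n-C_{n,i})^2 .
$$
Each difference is $0$ or $1$, and it is $1$ only if $B_i$ belongs to every largest packing. Hence ${\rm Var}\,C_n\leq\E C_n=O(\sqrt n)$, and convergence in mean square follows.

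Chebyshev's inequality and the Borel--Cantelli lemma give almost sure convergence along $n=j^4$. Since $C_n$ is nondecreasing, this extends to the whole sequence.

Finally, (\ref{chain}) collects Theorem \ref{K}, Lemma \ref{online} and (\ref{upper}). The numerical constants come from $(1-e^{-1})/\sqrt{111}>1/17$ and $\kappa/(1-e^{-1})<5.6$. $\Box$

\section{Dyadic tilings and further remarks}

{\bf 5.1 Dyadic tilings.} A {\it dyadic box} is a product of $d$ intervals of the form $(i2^{-j},(i+1)2^{-j})$ in $[0,1]$. A {\it tiling of order $r$} is a packing of $2^r$ dyadic boxes, each of volume $2^{-r}$. Let $N_d(r)$ be the number of such tilings.

Following \cite{AHKWW}, make each dyadic box of volume $2^{-r}$ available independently with probability $p$. Let $T_r(p)$ be the probability that some tiling of order $r$ uses only available boxes, and put
$$
p_c(d)=\inf\{p:\ T_r(p)\to1\mbox{ as }r\to\infty\}.
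$$

\begin{theorem}\label{tilings}
For all $d\geq1$ and $r\geq0$,
$$
N_d(r)\leq(15\cdot8^d)^{2^r}.
$$
Consequently $T_r(p)\to0$ for $p<8^{-d}/15$, and $p_c(d)\geq8^{-d}/15$.
\end{theorem}

{\it Proof.} Put $k=2^r$. For a dyadic box $D$ of volume $1/k$, let $A(D)$ be the family of boxes $B\subset D$ that contain the centre of $D$. By self-similarity $\mu(A(D))=2^{-d}k^{-2}$. For $B\in A(D)$ the smallest dyadic box containing $B$ is $D$, so the families $A(D)$ are pairwise disjoint.

To each ordered tiling $(D_1,\ldots,D_k)$ attach the event that $B_i\in A(D_i)$ for all $i\leq k$. These $k!\,N_d(r)$ events are disjoint, and on each of them $B_1,\ldots,B_k$ form a packing. By Theorems \ref{rev} and \ref{prob},
$$
k!\,N_d(r)\,(2^{-d}k^{-2})^k\leq p_k\leq\frac{(2\cdot4^d)^k}{k!}\,.
$$
Since $k!\geq(k/e)^k$, we get $N_d(r)\leq(2e^28^d)^k$, and $2e^2<15$. The remaining claims follow from $T_r(p)\leq N_d(r)\,p^k$. $\Box$

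\rem{Remark.} Tiling the two halves of the cube separately gives $N_d(r+1)\geq N_d(r)^2$. Hence $N_d(r)^{1/2^r}$ is nondecreasing in $r$, and by the theorem it has a finite limit. For $d=2,3$ the bounds on $p_c(d)$ in \cite{AHKWW} are better than ours. The new conclusion concerns $d\geq4$.

\sub{5.2 Other distributions.} Intersections are preserved by increasing transformations of each coordinate. So Theorems \ref{prob} and \ref{limit} hold unchanged when the endpoints in each coordinate are drawn from any continuous distribution.

Suppose instead that the law of a box has density at most $\Lambda$ with respect to $\mu$, which allows dependence between coordinates. Then $p_k$ is multiplied by at most $\Lambda^k$, and the argument of Section 3.2 gives $\E C_n\leq3.52\cdot2^d\sqrt{\Lambda n}$.

\sub{5.3 The constants.} We have not found the value of $c_d$ for any $d\geq2$. By (\ref{chain}), closing the gap of order $d^{1/4}$ in (\ref{main}) is equivalent to finding the order of $K_d$. That is the question of how much the sharp inequality (\ref{ineq}) improves when $f$ is required to be an indicator.

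\end{document}
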